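\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the existence of strong MAP estimators\\ in Banach spaces with Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lambley (\emph{Inverse Probl.}\ \textbf{39}:125010, 2023) proved that a posterior with a Gaussian prior on a separable Banach space has a strong mode whenever its potential is continuous and obeys a mild lower bound, and that its strong, generalised strong and weak modes are then exactly the minimisers of its Onsager--Machlup functional.
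This article gives a short proof of the whole theorem.
The idea is to translate each ball by its Gaussian barycentre, a point that belongs both to the ball and to the Cameron--Martin space.
One application of Jensen's inequality then gives all the small-ball estimates that are needed, and one compactness argument finishes the proof.

\smallskip\noindent\textbf{Keywords.}
Bayesian inverse problems $\bullet$ Gaussian barycentre $\bullet$ maximum a posteriori estimation $\bullet$ small-ball probabilities

\smallskip\noindent\textbf{2020 MSC.}
28C20 $\bullet$ 60B11 $\bullet$ 62F15 $\bullet$ 62G05
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the Bayesian treatment of an inverse problem \citep{Stuart2010}, the unknown is often an element of a separable Banach space $X$ with a Gaussian prior $\mu_0$.
Conditioning on data $y$ produces a posterior probability measure
\begin{equation}
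\label{eq:posterior}
\mu^y(\rd x) = \exp\bigl(-\Phi(x)\bigr)\,\mu_0(\rd x),
\end{equation}
where the \emph{potential} $\Phi$ is the negative log-likelihood plus a normalising constant.
A \emph{maximum a posteriori (MAP) estimator} is a mode of $\mu^y$.
In infinite dimensions there are several ways to define one, each based on comparing the masses of small balls (Definition~\ref{def:modes}).
In practice one minimises the \emph{Onsager--Machlup (OM) functional} $\Phi + \frac12\norm{\cdot}_E^2$ over the Cameron--Martin space $E$ of the prior, so it matters whether these notions select the same points.

The question was taken up by \citet{DLSV2013}.
Their argument was completed for Hilbert spaces by \citet{Kretschmann2019,Kretschmann2023} and \citet{KW2023}, and the last of these papers also covers diagonal priors on $\ell^p$.
The general case is the following theorem.

\begin{theorem}[{\citealp[Theorem~1.1]{Lambley2023}}]
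\label{thm:main}
Let $\mu_0$ be a centred nondegenerate Gaussian measure on a separable Banach space $X$, with Cameron--Martin space $E$.
Let $\mu^y$ be the probability measure \eqref{eq:posterior}, where $\Phi\colon X\to\R$ is continuous and every $\eta>0$ admits a constant $K(\eta)\in\R$ with
\begin{equation}
\label{eq:growth}
\Phi(x) \geq K(\eta) - \eta\norm{x}_X^2 \quad\text{for all } x\in X.
\end{equation}
Then:
\begin{enumerate}[label=(\alph*),nosep]
\item the set of strong modes of $\mu^y$ is nonempty and contained in $E$;
\item this set equals the set of generalised strong modes, the set of weak modes, and the set of minimisers of $\Phi+\frac12\norm{\cdot}_E^2$, which is an OM functional for $\mu^y$ on $E$.
\end{enumerate}
\end{theorem}

The original proof is the only one that we have seen in this generality, and it remains the reference for the Banach case in the recent work of \citet{LST2026}.
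It goes through eight auxiliary results and has two main parts.
The first bounds the prior mass of a ball using the point of the ball with least Cameron--Martin norm.
For this, a variational inequality on $E$ has to be extended to almost every point of the ball, which is done with an almost surely convergent series expansion of the Gaussian measure.
The second part extracts limit points from a family of approximate maximisers of the ball mass, and then compares the limit points that arise from different sequences of radii.

This article simplifies both parts.
In the first, we use the \emph{barycentre} of the ball in place of the point of least norm.
The inequality that had to be proved almost everywhere is then needed only on average, and on average it is an identity.
In the second, we divide all ball masses by the same quantity $\mu_0(B_r(0))$ and show that the resulting functions converge pointwise and that their suprema converge too.
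Every assertion of the theorem can be read off from these two limits and the lemma that proves them.

Beyond the basic definitions, the proof uses three textbook facts: the Cameron--Martin formula, Anderson's inequality, and the compact embedding of $E$ in $X$.
The original proof uses all three as well.
It also quotes the series expansion, the formula for the OM functional of a Gaussian measure, and the characterisation of weak modes by \citet[Proposition~4.1]{AKLS2022}, none of which is assumed here.

\subsection{Outline}

Section~\ref{sec:preliminaries} gives the definitions and states the three facts.
Section~\ref{sec:small-ball} proves the small-ball estimate (Proposition~\ref{prop:barycentre}).
Section~\ref{sec:existence} proves the compactness lemma (Lemma~\ref{lem:compactness}) and then Theorem~\ref{thm:main}.
Section~\ref{sec:closing} records some by-products and comments on the hypotheses.

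\section{Preliminaries and related work}
\label{sec:preliminaries}

Throughout, $X$ is a separable real Banach space, measures are Borel, and $B_r(x)$ is the closed ball with centre $x\in X$ and radius $r>0$.
Nondegeneracy of $\mu_0$ means that it has full support, that is, every ball has positive mass.
The same then holds for $\mu^y$, whose density is positive.

\subsection{Mode theory}

The three kinds of mode below are due, in order, to \citet{DLSV2013}, \citet{CHKP2019} and \citet{HB2015}, with weak modes taken in the global form of \citet{AKLS2022}.
\citet{KLS2023} place them in a wider classification.

\begin{definition}
\label{def:modes}
Let $\mu$ be a probability measure on $X$ with full support, and put $M_r \coloneqq \sup_{x\in X}\mu(B_r(x))$.
A point $x\in X$ is
\begin{enumerate}[label=(\alph*),nosep]
\item a \emph{strong mode} if $\mu(B_r(x))/M_r\to1$ as $r\to0$;
\item a \emph{generalised strong mode} if, for every sequence of radii $r_n\to0$, there are points $x_n\to x$ with $\mu(B_{r_n}(x_n))/M_{r_n}\to1$;
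\item a \emph{weak mode} if $\limsup_{r\to0}\mu(B_r(x'))/\mu(B_r(x))\leq1$ for every $x'\in X$.
\end{enumerate}
An \emph{OM functional} for $\mu$ on a nonempty set $D\subseteq X$ is a function $J\colon D\to\R$ such that
\[
\lim_{r\to0}\frac{\mu(B_r(x))}{\mu(B_r(x'))} = \exp\bigl(J(x')-J(x)\bigr)\quad\text{for all } x,x'\in D.
\]
\end{definition}

A strong mode is a generalised strong mode (take $x_n=x$) and a weak mode (since $\mu(B_r(x'))\leq M_r$).
As in \citet{Lambley2023}, the OM functional in Theorem~\ref{thm:main} has domain $D=E$.
Two OM functionals on $E$ differ by a constant, so they have the same minimisers.

\subsection{Gaussian measures}

Let $\gamma$ be a centred nondegenerate Gaussian measure on $X$.
It is symmetric and has a finite second moment, so the Bochner integral
\[
Rg \coloneqq \int_X g(u)\,u\,\gamma(\rd u) \in X
\]
exists for every $g\in L^2(\gamma)$.
Let $X_\gamma^*$ be the closure of the dual space $X^*$ in $L^2(\gamma)$.
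Since $f(Rg)=\ip{f}{g}_{L^2(\gamma)}$ for $f\in X^*$, the kernel of $R$ is the orthogonal complement of $X_\gamma^*$.

The \emph{Cameron--Martin space} is $E\coloneqq R(X_\gamma^*)$.
Each $h\in E$ equals $R\hat h$ for a unique $\hat h\in X_\gamma^*$, and $E$ is a Hilbert space with $\ip{h}{k}_E\coloneqq\ip{\hat h}{\hat k}_{L^2(\gamma)}$.
Replacing $g$ by its orthogonal projection onto $X_\gamma^*$ changes neither $Rg$ nor $\ip{\hat h}{g}_{L^2(\gamma)}$, so
\begin{equation}
\label{eq:duality}
Rg\in E \quad\text{and}\quad \ip{h}{Rg}_E=\int_X \hat h\,g\,\rd\gamma
\qquad\text{for all } g\in L^2(\gamma),\ h\in E.
\end{equation}
We write $I(x)\coloneqq\frac12\norm{x}_E^2$ for $x\in E$ and $I(x)\coloneqq+\infty$ for $x\notin E$, with the convention $e^{-\infty}=0$.

The three facts that we quote are, respectively, Corollary~2.4.3, Theorem~2.8.10 and Corollary~3.2.4 of \citet{Bogachev1998}.
\begin{enumerate}[label=(G\arabic*)]
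\item\label{G:CM}
\emph{Cameron--Martin formula.}
For $h\in E$ and Borel $A\subseteq X$,
\[
\gamma(A-h)=\int_A\exp\bigl(\hat h-I(h)\bigr)\,\rd\gamma.
\]
\item\label{G:Anderson}
\emph{Anderson's inequality.}
For $x\in X$ and $r>0$, we have $\gamma(B_r(x))\leq\gamma(B_r(0))$.
\item\label{G:compact}
\emph{Compact embedding.}
There is $C>0$ with $\norm{h}_X\leq C\norm{h}_E$ for all $h\in E$, and a sequence that converges weakly in $E$ converges to the same limit in the norm of $X$.
\end{enumerate}

\section{Small-ball probabilities and Gaussian barycentres}
\label{sec:small-ball}

The lower bound in the next proposition is classical, and so is its proof by Jensen's inequality \citep[see e.g.][Section~3.2]{LST2026}.
The point here is that the same computation also gives an upper bound, if the ball is translated by its barycentre.
In $\R^n$, \citet[Lemma~36]{DGLN2016} used this computation, in work on vector balancing, to show that recentring a convex body at its barycentre increases its Gaussian measure.
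It carries over to Banach spaces because, by \eqref{eq:duality}, the barycentre is always a Cameron--Martin direction.

\begin{proposition}[Recentring at the barycentre]
\label{prop:barycentre}
Let $\gamma$ be a centred nondegenerate Gaussian measure on $X$, and let $x\in X$ and $r>0$.
The barycentre
\[
b\coloneqq\frac{1}{\gamma(B_r(x))}\int_{B_r(x)}u\,\gamma(\rd u)
\]
belongs to $E\cap B_r(x)$, and
\begin{equation}
\label{eq:two-sided}
e^{-I(x)}\leq\frac{\gamma(B_r(x))}{\gamma(B_r(0))}\leq e^{-I(b)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g\coloneqq\mathbf{1}_{B_r(x)}/\gamma(B_r(x))$, a bounded probability density with respect to $\gamma$.
Then $b=Rg$ lies in $E$ by \eqref{eq:duality}, and $\norm{b-x}_X\leq\int_X\norm{u-x}_X\,g(u)\,\gamma(\rd u)\leq r$.
For any $h\in E$, \ref{G:CM}, Jensen's inequality and \eqref{eq:duality} give
\begin{equation}
\label{eq:Jensen}
\frac{\gamma(B_r(x-h))}{\gamma(B_r(x))}
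=\int_X\exp\bigl(\hat h-I(h)\bigr)\,g\,\rd\gamma
\geq\exp\bigl(\ip{h}{b}_E-I(h)\bigr).
\end{equation}
Take $h=b$.
The right-hand side is then $e^{I(b)}$, and the numerator on the left is at most $\gamma(B_r(0))$ by \ref{G:Anderson}.
This proves the upper bound.

The lower bound is trivial for $x\notin E$.
For $x\in E$, apply \eqref{eq:Jensen} to the ball $B_r(0)$, whose barycentre is $0$ by symmetry, with the shift $h=-x$.
\end{proof}

Since $b\in B_r(x)$, the upper bound implies the one with $\inf_{B_r(x)}I$ in place of $I(b)$.
That estimate goes back to \citet{KLL1994} and is the main tool of \citet[Proposition~3.1]{Lambley2023}.

\section{Existence and characterisation of MAP estimators}
\label{sec:existence}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and $\gamma=\mu_0$.
For $x\in X$ and $r>0$, define
\[
p_r(x)\coloneqq\frac{\mu^y(B_r(x))}{\mu_0(B_r(0))},
\qquad
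p(x)\coloneqq\exp\bigl(-\Phi(x)-I(x)\bigr).
\]
Each $p_r$ is positive and bounded, while $p$ is finite everywhere and positive exactly on $E$.

\subsection{Sequences of small balls}

As in \citet{Lambley2023}, compactness comes from an $E$-bounded sequence that stays close to the centres of the balls.
Here that sequence consists of the barycentres, and we also keep track of the value of $p$ at the limit.

\begin{lemma}
\label{lem:compactness}
Suppose that $r_n\to0$, $x_n\in X$ and $p_{r_n}(x_n)\to\ell\in(0,\infty]$.
Then a subsequence of $(x_n)$ converges in $X$ to a point $z\in E$ with $p(z)\geq\ell$.
In particular, $\ell$ is finite.
\end{lemma}

\begin{proof}
Let $b_n$ be the barycentre of $B_{r_n}(x_n)$ under $\mu_0$, and let $u_n$ be a point of this ball at which $e^{-\Phi}$ is at least its $\mu_0$-average over the ball.
Then $\mu^y(B_{r_n}(x_n))\leq e^{-\Phi(u_n)}\mu_0(B_{r_n}(x_n))$, so the upper bound in \eqref{eq:two-sided} gives
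\begin{equation}
\label{eq:energy}
\Phi(u_n)+\tfrac12\norm{b_n}_E^2\leq-\log p_{r_n}(x_n).
\end{equation}
The right-hand side is bounded above because $\ell>0$.
Fix $\eta>0$ with $\eta C^2<\frac12$.
Since $\norm{u_n-b_n}_X\leq2r_n$, \eqref{eq:growth} and \ref{G:compact} show that the left-hand side is at least
\[
K(\eta)-\eta\bigl(C\norm{b_n}_E+2r_n\bigr)^2+\tfrac12\norm{b_n}_E^2.
\]
This is a quadratic in $\norm{b_n}_E$ whose leading coefficient is $\frac12-\eta C^2>0$ and whose other coefficients are bounded in $n$.
Hence $(b_n)$ is bounded in $E$.

Pass to a subsequence along which $b_n$ converges weakly in $E$ to some $z$.
By \ref{G:compact}, $b_n\to z$ in $X$.
The points $x_n$ and $u_n$ are within $2r_n$ of $b_n$, so they converge to $z$ too.
As $\Phi$ is continuous and the norm of $E$ is weakly lower semicontinuous, \eqref{eq:energy} yields $\Phi(z)+I(z)\leq-\log\ell$, which says that $p(z)\geq\ell$.
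\end{proof}

\subsection{Proof of the main theorem}

Step~2 below is the standard argument for the convergence of optimal values in the theory of $\Gamma$-convergence \citep[Chapter~7]{DalMaso1993}.
As in \citet{KW2023}, it uses approximate maximisers of the ball mass, so the supremum $M_r$ need not be attained.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $p_r(x)\to p(x)$ as $r\to0$, for every $x\in X$.}
By the lower bound in \eqref{eq:two-sided} and the continuity of $\Phi$,
\[
p_r(x)\geq\exp\Bigl(-\sup_{B_r(x)}\Phi-I(x)\Bigr)\longrightarrow p(x).
\]
Conversely, let $\ell\coloneqq\limsup_{r\to0}p_r(x)$.
Then $\ell\leq p(x)$.
This is trivial if $\ell=0$, and otherwise it is Lemma~\ref{lem:compactness} with $x_n=x$ and radii $r_n\to0$ that realise the upper limit.

It follows that $\mu^y(B_r(x))/\mu^y(B_r(x'))\to p(x)/p(x')$ for all $x\in X$ and $x'\in E$.
In particular, $\Phi+I$ is an OM functional for $\mu^y$ on $E$.
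Its minimisers are the maximisers of $p$ on $X$.

\smallskip
\emph{Step 2: $p$ attains its supremum $m$, and $\sup_X p_r\to m$ as $r\to0$.}
Now let $\ell\coloneqq\limsup_{r\to0}\sup_X p_r$, so that $\ell\geq p(0)>0$ by Step~1.
Choose $r_n\to0$ and $x_n\in X$ with $p_{r_n}(x_n)\to\ell$, and let $z\in E$ be the point given by Lemma~\ref{lem:compactness}.
Using Step~1 for the first inequality, we obtain
\[
\sup_X p\leq\liminf_{r\to0}\,\sup_X p_r\leq\limsup_{r\to0}\,\sup_X p_r\leq p(z)\leq\sup_X p.
\]
All these quantities therefore equal $m=p(z)\in(0,\infty)$.

\smallskip
\emph{Step 3: the modes of each kind are the maximisers of $p$.}
By Steps~1 and~2, for every $x\in X$,
\begin{equation}
\label{eq:limit}
\frac{\mu^y(B_r(x))}{M_r}=\frac{p_r(x)}{\sup_X p_r}\longrightarrow\frac{p(x)}{m}\qquad\text{as } r\to0.
\end{equation}
So $x$ is a strong mode if and only if $p(x)=m$.
Thus $z$ is a strong mode, every strong mode lies in $E$, and the strong modes are the minimisers of the OM functional.

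Strong modes are always weak modes and generalised strong modes, so only the converses remain.
If $x$ is a weak mode, comparing it with $z$ gives $p(x)/m=\lim_{r\to0}p_r(x)/p_r(z)\geq1$.
If $x$ is a generalised strong mode, then by Step~2 there are $r_n\to0$ and $x_n\to x$ with $p_{r_n}(x_n)\to m$, and Lemma~\ref{lem:compactness} gives $p(x)\geq m$.
In both cases $p(x)=m$, so $x$ is a strong mode.
\end{proof}

\section{Closing remarks}
\label{sec:closing}

Several intermediate results of \citet{Lambley2023} reappear here as consequences.
Step~1 with $\Phi=0$ gives the OM functional of the Gaussian measure.
At points outside $E$, the same step gives the \emph{$M$-property} of \citet{AKLS2022}, which says that small balls centred outside $E$ are negligible compared with those centred in $E$.
Lemma~\ref{lem:compactness} and Step~2 show that, whenever $r_n\to0$ and $\mu^y(B_{r_n}(x_n))/M_{r_n}\to1$, a subsequence of $(x_n)$ converges to a strong mode.

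Once $\mu^y$ is known to be a probability measure, the bound \eqref{eq:growth} is needed for just one $\eta<1/(2C^2)$, as is also true of the original proof.
The endpoint $\eta=1/(2C^2)$ does not suffice.
For $X=\R$ and $\mu_0=N(0,1)$ one may take $C=1$, and \eqref{eq:growth} with $\eta=\frac12$ says only that the Lebesgue density of $\mu^y$ is bounded.
A bounded, continuous, positive probability density need not attain its supremum, and when it does not, $\mu^y$ has no weak mode and hence no strong mode.

\end{document}
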